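\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\Int}{\operatorname{Int}}

\title{Lipschitz Flows Through Nondegenerate Discontinuities\\ Are Piecewise--Differentiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a vector field that jumps across finitely many $C^r$ surfaces has a piecewise--$C^r$ flow.
Burden, Sastry, Koditschek and Revzen proved that it does if the field crosses each surface transversally and always in the same direction.
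We replace their hypothesis by a necessary and sufficient one: away from points where the field is both continuous across a surface and tangent to it, a flow is piecewise--$C^r$ if and only if it is Lipschitz.
The surfaces may meet in any way.
Examples show that the excluded points must be excluded and that no weaker modulus of continuity suffices.
For surfaces with independent normals we give an exact test in terms of first--order data at one point.
We also find all sign patterns of these data that guarantee a piecewise--$C^r$ semiflow, sliding modes included; without sliding, they are the acyclic unique sink orientations of the cube.
The results are applied to a cyclic relay network and to dry friction at several contacts.
\end{abstract}

\section{Introduction}\label{sec:intro}

Models of legged locomotion, threshold networks and dry friction are governed by vector fields that jump across finitely many surfaces, and their trajectories often reach several surfaces at once.
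The flow is then rarely differentiable.
Stability and sensitivity analysis remain possible if it is \emph{piecewise--differentiable} ($PC^r$), because it then has a continuous piecewise--linear first--order approximation~\cite{Scholtes}.
First--order calculations for one surface are due to Aizerman and Gantmacher~\cite{AG}, and for two to Ivanov~\cite{Ivanov}, among others.
For any number of surfaces, Burden, Sastry, Koditschek and Revzen~\cite{BSKR} proved that the flow is $PC^r$ when the field is \emph{event--selected}: each surface is a level set of a function that increases at a positive rate along all nearby trajectories.
Council, Revzen and Burden~\cite{CRB} gave an efficient algorithm for the derivative under the same hypothesis.
Recent work on more general crossing fields~\cite{BSS} treats orbits that avoid the intersections of the surfaces.
To our knowledge, the theorem of~\cite{BSKR} is the most general available result on $PC^r$ flows at such intersections.

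Its hypothesis allows each surface to be crossed only once.
It excludes sliding, and it excludes a field as simple as $\dot x = 2+\sgn y$, $\dot y=\sgn x$, whose flow is piecewise--linear.
We prove three theorems that go beyond it.
Theorem~\ref{thm:flow} removes the transversality hypothesis: at a nondegenerate discontinuity, \emph{every Lipschitz flow is $PC^r$}.
The converse always holds, so this is an exact characterization.
The main step is to show that a Lipschitz estimate bounds the number of crossings.
Theorem~\ref{thm:test} is a first--order test for the existence of such a flow.
It is sufficient for every configuration of surfaces, contains the theorem of~\cite{BSKR}, and is necessary when the normals are independent.
Theorem~\ref{thm:sign} admits sliding and determines exactly when the signs of the normal velocities alone guarantee a $PC^r$ semiflow.

The closest analogue of Theorem~\ref{thm:flow} that we know is due to Sharifnassab, Tsitsiklis and Golestani~\cite{STG}, who showed that a piecewise--constant system with a \emph{nonexpansive} semiflow is the subgradient flow of a piecewise--linear convex function.
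We allow curved surfaces, nonconstant fields and any Lipschitz constant, but we use both directions of time.
Several of our tools are borrowed.
Composing time--to--impact maps and freezing the field at a point are techniques from~\cite{BSKR}.
Deriving uniqueness from a single outgoing mode and finitely many transitions goes back to Filippov~\cite[\S10]{Filippov}.
Transition graphs on the cube are standard for threshold networks~\cite{GP}, as is the observation that infinitely many transitions require a cycle~\cite{ZJLS}.
Unique sink orientations come from the theory of linear complementarity~\cite{StW,SzW}.

Section~\ref{sec:prelim} collects background.
Section~\ref{sec:flow} proves the characterization and shows that it is sharp.
Section~\ref{sec:comp} develops the two tests and treats perturbations, and Section~\ref{sec:app} applies them.
Section~\ref{sec:disc} lists what remains open.

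\section{Preliminaries}\label{sec:prelim}

In this section we fix terminology and record two elementary lemmas.

\subsection{Notation}

Throughout, $r\in\{1,2,\dots,\infty\}$ and $B_n=\{-1,+1\}^n$.
The function $\sgn$ acts componentwise, with $\sgn 0=0$.
A \emph{local flow} at $\rho\in\R^d$ is a continuous map $\phi:(-T,T)\times V\to\R^d$, with $V$ an open neighborhood of $\rho$, such that $\phi(0,x)=x$ and $\phi(t,\phi(s,x))=\phi(t+s,x)$ whenever both sides are defined.
A \emph{local semiflow} is defined in the same way on $[0,T)\times V$.
We write $\phi_t=\phi(t,\cdot)$, and we call $\phi$ \emph{Lipschitz} with constant $L$ if
\[
|\phi(t,x)-\phi(t',x')|\le L\,(|t-t'|+|x-x'|).
\]
Local statements concern the germ at $(0,\rho)$, so we shrink $T$ and $V$ freely.

\subsection{Piecewise--Differentiable Functions}\label{sec:pc}

A continuous map is $PC^r$ if near each point there are finitely many $C^r$ \emph{selection functions} such that every value of the map is the value of one of them.
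A semiflow is called $PC^r$ if $(t,x)\mapsto\phi(\max\{t,0\},x)$ is.
We use three facts from~\cite[\S4.1]{Scholtes}.
A $PC^r$ map is locally Lipschitz.
Compositions of $PC^r$ maps are $PC^r$.
At each point, the directional derivative of a $PC^r$ map (its \emph{B--derivative}) is a continuous selection of finitely many linear maps.

A positively homogeneous map equals its B--derivative at the origin.
Hence:
\begin{enumerate}[label=(H)]
\item If a $PC^1$ semiflow satisfies $\phi(\lambda t,\lambda x)=\lambda\phi(t,x)$ for $0<\lambda\le1$, then its orbits near $(0,0)$ are piecewise--linear with a uniformly bounded number of pieces.
\end{enumerate}

The next lemma isolates the composition argument of~\cite{BSKR}.

\begin{lemma}[selection]\label{lem:select}
Let $F_a$ and $h_j$ be finitely many $C^r$ vector fields and functions near $\rho$, with $h_j(\rho)=0$, and let $\phi$ be a local flow or semiflow at $\rho$.
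Suppose that for $(t,x)$ near $(0,\rho)$ the orbit from $x$ to $\phi(t,x)$ consists of at most $N$ arcs of the fields $F_a$.
Suppose also that each arc of $F_a$, other than the last arc, ends on a surface $\{h_j=0\}$ with $Dh_j(\rho)F_a(\rho)\ne0$.
Then $\phi$ is $PC^r$ near $(0,\rho)$.
\end{lemma}

\begin{proof}
Let $\phi^a$ be the flow of $F_a$.
If $Dh_j(\rho)F_a(\rho)\ne0$, then for $x$ near $\rho$ the equation $h_j(\phi^a(s,x))=0$ has a unique small solution $s=\mu_{aj}(x)$, and $\mu_{aj}$ is $C^r$.
The map
\[
\varphi_{aj}(t,x)=\bigl(t-\mu_{aj}(x),\ \phi^a(\mu_{aj}(x),x)\bigr)
\]
is $C^r$ and fixes $(0,\rho)$.
By hypothesis,
$\phi(t,x)=\phi^{a_k}\circ\varphi_{a_{k-1}j_{k-1}}\circ\dots\circ\varphi_{a_1j_1}(t,x)$
for some $k\le N$ and some choice of indices.
There are finitely many such compositions, and $\phi$ is continuous.
\end{proof}

We also need a form of the standard error estimate for Lipschitz semigroups~\cite[Chapter~2]{Bressan}.

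\begin{lemma}[uniqueness]\label{lem:unique}
Let $\phi$ be a Lipschitz semiflow on $[0,T)\times V$, and let $\xi:[0,t_1]\to V$ be a Lipschitz curve with $t_1<T$.
If for almost every $t$ we have $\xi(t+s)=\phi(s,\xi(t))+o(s)$ as $s\downarrow0$, then $\xi$ is an orbit of $\phi$.
\end{lemma}

\begin{proof}
Fix $t_2\le t_1$.
The curve $w(t)=\phi(t_2-t,\xi(t))$ is Lipschitz, and
$|w(t+s)-w(t)|\le L|\xi(t+s)-\phi(s,\xi(t))|=o(s)$ for almost every $t$.
So $w$ is constant, and $\xi(t_2)=\phi(t_2,\xi(0))$.
\end{proof}

\section{Local and Global Flow}\label{sec:flow}

In this section we prove that Lipschitz flows are piecewise--differentiable.
We define the class of fields in Section~\ref{sec:class}, magnify their flows in Section~\ref{sec:tangent}, and count crossings in Section~\ref{sec:count}.
The theorem follows in Section~\ref{sec:main}, and Section~\ref{sec:sharp} examines its hypotheses.

\subsection{Surface--Selected Discontinuities}\label{sec:class}

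\begin{definition}
A vector field $F$ is \emph{surface--selected $C^r$ at $\rho$} if $\rho$ has an open neighborhood $U$ carrying:
\begin{enumerate}
\item functions $h_1,\dots,h_n\in C^r(U,\R)$ with $h_j(\rho)=0$ and $Dh_j$ nowhere zero, whose zero sets are denoted $H_j$;
\item finitely many disjoint open sets $D_a$, each the interior of its closure in $U$, such that $\Gamma:=U\setminus\bigcup_a D_a$ lies in $H:=\bigcup_j H_j$;
\item vector fields $F_a\in C^r(U,\R^d)$ with $F=F_a$ on $D_a$.
\end{enumerate}
A \emph{local flow for $F$} is a local flow whose orbits are integral curves of $F_a$ while they are in $D_a$.
\end{definition}

The surfaces may be tangent or may partly coincide.
Nothing is required of orbits on $\Gamma$, so the results of this section do not depend on a convention for defining solutions there.

\begin{definition}
A point $p\in H_j$ has \emph{type} $(a,b,j)$, where $a\neq b$, if it has a neighborhood $W$ with
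\[
W\cap H=W\cap H_j,\qquad W\cap\{h_j<0\}\subset D_a,\qquad W\cap\{h_j>0\}\subset D_b .
\]
The triple $(a,b,j)$ is an \emph{interface at $\rho$} if $\rho$ is in the closure of the set of points of that type.
The interface is
\begin{itemize}
\item \emph{crossing} if $Dh_j(\rho)F_a(\rho)$ and $Dh_j(\rho)F_b(\rho)$ are nonzero and have the same sign;
\item \emph{degenerate} if $F_a(\rho)=F_b(\rho)$ and $Dh_j(\rho)F_a(\rho)=0$.
\end{itemize}
We call $F$ \emph{nondegenerate at $\rho$} if no interface at $\rho$ is degenerate.
\end{definition}

Every event--selected field is nondegenerate.
So is every field whose values $F_a(\rho)$ are distinct, whatever their directions.

\begin{lemma}[boundary]\label{lem:bd}
Every point of $U\cap\partial D_a$ is a limit of points whose type involves $a$.
\end{lemma}

\begin{proof}
Note that $U\cap\partial D_a\subset\Gamma\subset H$.
Among the points of $\partial D_a$ in a given open ball in $U$, choose a point $q$ lying on the fewest surfaces, say on $H_i$ for $i\in I$.
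No other surface comes near $q$, so by minimality every point of $\partial D_a$ near $q$ lies on all of these $H_i$.

Fix $j\in I$ and a small neighborhood $W$ of $q$ that $H_j$ cuts into two connected halves.
Neither half meets $\partial D_a$, so each is contained in $D_a$ or disjoint from it.
At least one is contained in $D_a$, because $q\in\partial D_a$.
They are not both contained in it, because $q\notin D_a=\Int\overline{D_a}$.
Therefore $W\cap H_j\subset\partial D_a$, and so $W\cap H_j\subset H_i$ for all $i\in I$.
A hypersurface contained in another is open in it, so these surfaces coincide near $q$.
After shrinking $W$, the remaining half misses $H$, and being connected it lies in a single $D_b$.
\end{proof}

\subsection{Tangent Flows}\label{sec:tangent}

In this subsection and the next, $\phi:(-T,T)\times V\to U$ is a local flow for $F$ with Lipschitz constant $L$.
We magnify $\phi$ at scales where every surface is either very near or very far.
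Part (iii) of the following lemma is the key point: in the limit, the origin moves along a straight ray, with the velocity of a cone whose closure contains that ray.

\begin{lemma}[tangent flow]\label{lem:tangent}
Let $x_k\to p\in V$ and $s_k\downarrow0$.
Suppose $h_j(x_k)/s_k\to0$ for $j$ in some set $J$, and $|h_j(x_k)|/s_k\to\infty$ for $j\notin J$.
Put $\ell_j=Dh_j(p)$, and call the components of $\{y\in\R^d:\ell_jy\ne0\text{ for all }j\in J\}$ \emph{chambers}.
Along a subsequence, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The maps $(t,y)\mapsto(\phi(s_kt,x_k+s_ky)-x_k)/s_k$ converge locally uniformly to a flow $\psi$ on $\R\times\R^d$ with Lipschitz constant $L$.
\item Each chamber $C$ has an index $a(C)$ such that $x_k+s_kK\subset D_{a(C)}$ for every compact $K\subset C$ and all large $k$. Orbits of $\psi$ have velocity $F_{a(C)}(p)$ while in $C$.
\item There is a chamber $C$ with $\psi(1,0)=F_{a(C)}(p)\in\overline C$.
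\end{enumerate}
\end{lemma}

\begin{proof}
The rescaled maps have Lipschitz constant $L$, and their domains exhaust $\R\times\R^d$.
The Arzel\`a--Ascoli theorem gives (i), since the group law passes to the limit.

Uniformly for bounded $y$,
\begin{equation}\label{eq:expand}
h_j(x_k+s_ky)/s_k=h_j(x_k)/s_k+\ell_jy+o(1).
\end{equation}
So for a compact convex $K\subset C$ and large $k$, the connected set $x_k+s_kK$ misses $H$ and lies in a single $D_a$.
Pass to a subsequence along which this index is constant at one chosen point of each chamber.
Since chambers are convex, this gives the first claim of (ii).
The second follows by taking limits in the integral form of the differential equation.

For (iii), let $P$ be the union of the hyperplanes $\ker\ell_j$, $j\in J$.
Each $\psi_t^{-1}(P)=\psi_{-t}(P)$ is a null set.
By Fubini's theorem, the orbit of almost every $y$ spends zero time in $P$.
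For such $y$ and any $\lambda>0$, the curve $t\mapsto\lambda\psi(t/\lambda,y)$ satisfies the hypothesis of Lemma~\ref{lem:unique}, because chambers are cones.
By continuity we obtain, for all $y$ and $t\ge0$,
\begin{equation}\label{eq:hom}
\psi(t,\lambda y)=\lambda\psi(t/\lambda,y).
\end{equation}
In particular $\psi(t,0)=tv$, where $v=\psi(1,0)$.

Fix $y$ whose orbit spends zero time in $P$.
There are a chamber $C$ and times $t_i\to\infty$ with $\psi(t_i,y)\in C$.
Put $g=F_{a(C)}(p)$.
At $t=t_i$, the right side of~\eqref{eq:hom} is differentiable at $\lambda=1$ with derivative $\psi(t_i,y)-t_ig$, and the left side is Lipschitz in $\lambda$ with constant $L|y|$.
This gives the first of the inequalities
\[
|\psi(t_i,y)-t_ig|\le L|y|,\qquad |\psi(t_i,y)-t_iv|\le L|y|,
\]
and comparison with the orbit of $0$ gives the second.
Dividing by $t_i$ yields $g=v=\lim\psi(t_i,y)/t_i\in\overline C$.
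\end{proof}

\begin{lemma}[transversality]\label{lem:cross}
Every interface at $\rho$ that is not degenerate is crossing.
\end{lemma}

\begin{proof}
Let $p\in V$ have type $(a,b,j)$, and put $f=F_a(p)$, $g=F_b(p)$ and $\ell=Dh_j(p)/|Dh_j(p)|$.
Lemma~\ref{lem:tangent} with $x_k=p$ gives a flow $\psi$ with velocity $f$ on $\{\ell<0\}$ and $g$ on $\{\ell>0\}$.
We claim that
\begin{equation}\label{eq:salt}
(\ell f)(\ell g)\ge0\qquad\text{and}\qquad |f-g|\le(L+1)\min\{|\ell f|,|\ell g|\}.
\end{equation}

If $\ell f\le0\le\ell g$, both half--spaces are forward invariant.
Any two orbits stay a bounded distance apart, so $f=g$.
If $\ell f\ge0\ge\ell g$, the same argument applies in backward time.
In the remaining case $\ell f$ and $\ell g$ are nonzero with the same sign, and after reversing time if necessary they are positive.
Take a unit vector $y$ with $\ell y=-1$.
By Lemma~\ref{lem:unique}, the orbits of $y$ and $0$ are the evident broken line and ray, so for large $t$
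\[
\psi(t,y)-\psi(t,0)=y+(f-g)/(\ell f).
\]
Hence $|f-g|\le(L+1)\ell f$.
Following the orbits of $-y$ and $0$ backward gives $|f-g|\le(L+1)\ell g$.
This proves~\eqref{eq:salt}.

Now let $p\to\rho$.
If $F_a(\rho)\ne F_b(\rho)$, then~\eqref{eq:salt} shows that the interface is crossing.
If $F_a(\rho)=F_b(\rho)$, this follows from the definition of degeneracy.
\end{proof}

\subsection{Counting Crossings}\label{sec:count}

We next show that an orbit can reach $\Gamma$ only after a time comparable to its initial distance from one of the $n$ surfaces.

\begin{lemma}[escape]\label{lem:escape}
Suppose every interface at $\rho$ is crossing.
There is $\eps\in(0,1)$ with the following property.
If $|x-\rho|<\eps$, $0<|s|<\eps$ and $\phi(s,x)\in\Gamma$, then for some $j$
\[
\eps|h_j(x)|\le|s|\le|h_j(x)|/\eps .
\]
\end{lemma}

\begin{proof}
Suppose not.
Passing to a subsequence, and reversing time if necessary, we obtain $x_k\to\rho$ and $s_k\downarrow0$ that satisfy the hypothesis of Lemma~\ref{lem:tangent}, with $z_k:=\phi(s_k,x_k)\in\Gamma$.
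Let $C$ be the chamber in part (iii), and put $a=a(C)$ and $v=F_a(\rho)$.
Then $(z_k-x_k)/s_k\to v\in\overline C$.

By part (ii), the distance from $z_k$ to $D_a$ is $o(s_k)$.
Since $z_k\notin D_a$, so is its distance to $\partial D_a$.
By Lemma~\ref{lem:bd} there are points $p_k$, of types involving $a$, with $(p_k-x_k)/s_k\to v$.
Along a subsequence the type is constant, so it is an interface at $\rho$.
Let $H_j$ be its surface.
Then~\eqref{eq:expand} gives
\[
0=h_j(p_k)/s_k=h_j(x_k)/s_k+\ell_jv+o(1).
\]
Thus $h_j(x_k)/s_k$ is bounded, which forces $j\in J$ and then $\ell_jv=0$.
This says that $Dh_j(\rho)F_a(\rho)=0$, although the interface is crossing.
\end{proof}

Seen from any one crossing time, all the others therefore lie at no more than $n$ scales.
A large set of real numbers cannot have this property.

\begin{lemma}[scales]\label{lem:scales}
Let $S\subset\R$.
Suppose that for each $t\in S$ the distances from $t$ to the other points of $S$ are covered by $n$ intervals of the form $[\eps c,c/\eps]$.
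Then $S$ has at most $K^n$ points, for any integer $K>2\eps^{-2}$.
\end{lemma}

\begin{proof}
Otherwise take a finite $S_0\subset S$ with more than $K^n$ points.
Given $S_i$, cut its convex hull into $K$ equal intervals, and let $S_{i+1}$ be its part in an interval containing the most points.
Then $S_n$ has at least two points, and the diameters $\delta_i$ of the $S_i$ satisfy $0<\delta_{i+1}\le\delta_i/K$ for $i<n$.
Fix $t\in S_n$.
Each $S_i$ contains a point whose distance from $t$ lies in $[\delta_i/2,\delta_i]$.
Any two of these $n+1$ distances differ by a factor of at least $K/2>\eps^{-2}$.
So no two lie in the same covering interval, a contradiction.
\end{proof}

\subsection{Piecewise--Differentiable Flow}\label{sec:main}

\begin{theorem}[local flow]\label{thm:flow}
Let $F$ be surface--selected $C^r$ and nondegenerate at $\rho$, and let $\phi$ be a local flow for $F$.
The following are equivalent.
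\begin{enumerate}[label=(\alph*)]
\item $\phi$ is Lipschitz near $(0,\rho)$.
\item Every interface at $\rho$ is crossing, and there are $N$ and $\delta>0$ such that, for $|x-\rho|<\delta$, at most $N$ times $t\in(-\delta,\delta)$ satisfy $\phi(t,x)\in\Gamma$.
\item $\phi$ is $PC^r$ near $(0,\rho)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a).
Every interface is crossing by Lemma~\ref{lem:cross}.
Take $\eps$ from Lemma~\ref{lem:escape}, and take $\delta<\eps/2$ so small that $|\phi(t,x)-\rho|<\eps$ when $|t|<\delta$ and $|x-\rho|<\delta$.
Fix such an $x$, and let $S=\{t\in(-\delta,\delta):\phi(t,x)\in\Gamma\}$.
For $t\in S$, Lemma~\ref{lem:escape} applied at the point $\phi(t,x)$ verifies the hypothesis of Lemma~\ref{lem:scales}, with $c_j=|h_j(\phi(t,x))|$.
This proves (b).

Assume (b).
Shrink $U$ so that every type occurring in $U$ is an interface at $\rho$.
The visits to $\Gamma$ cut an orbit segment into at most $N+1$ arcs, each of which follows one field $F_a$ inside $D_a$.
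Each arc but the last ends on $\partial D_a$.
By Lemma~\ref{lem:bd}, its endpoint lies on the surface $H_j$ of an interface involving $a$, so $Dh_j(\rho)F_a(\rho)\ne0$.
Lemma~\ref{lem:select} gives (c).

Finally, (c) implies (a) because $PC^r$ maps are locally Lipschitz.
\end{proof}

When these conditions hold, the B--derivative of $\phi$ at $(0,\rho)$ is the tangent flow of Lemma~\ref{lem:tangent} for $x_k=\rho$.
This extends its description in~\cite{BSKR} as the flow of the frozen, or ``sampled'', field.
The global flow and the flowbox of~\cite{BSKR} extend as well.

\begin{corollary}[global flow]
If $F$ is surface--selected $C^r$ and nondegenerate at every point of an open set, then every locally Lipschitz flow for $F$ there is $PC^r$ on its whole flow domain.
\end{corollary}

\begin{proof}
Cover a compact orbit segment by finitely many neighborhoods from Theorem~\ref{thm:flow}.
Near its endpoint, the group law writes $\phi$ as a finite composition of $PC^r$ maps.
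\end{proof}

\begin{corollary}[flowbox]
Suppose the conditions of Theorem~\ref{thm:flow} hold and $\rho\in\Gamma$.
There is a $PC^r$ homeomorphism $\chi$, with $PC^r$ inverse, from a neighborhood of $\rho$ onto an open subset of $\R^d$, such that $\chi(\phi(t,x))=\chi(x)+te_1$ near $(0,\rho)$.
\end{corollary}

\begin{proof}
By (b), there is a small $t_0>0$ for which $q=\phi(t_0,\rho)$ lies in some $D_a$.
If $F_a(q)$ vanished, $q$ would be a rest point, and then $\rho=q\notin\Gamma$.
So $F_a$ has a classical $C^r$ flowbox chart $\chi_0$ at $q$.
Take $\chi=\chi_0\circ\phi_{t_0}$, whose inverse is $\phi_{-t_0}\circ\chi_0^{-1}$.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

One might hope to drop nondegeneracy, to weaken the Lipschitz condition, or to assume it only in forward time.
Each of these strengthenings is false.

\begin{example}[nondegeneracy is needed]\label{ex:deg}
Let $A(\theta)=e^{-1/\theta}$ for $\theta>0$ and $A(\theta)=0$ otherwise.
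Let $g(s)=s\sin\log s$ for $s>0$, with $g(0)=0$.
Then $g$ is Lipschitz and $g\circ A$ is $C^\infty$.
In coordinates $(\theta,y,z)$, set
\[
F=(1,A'(\theta),0)\ \text{ on }\{y<0\},\qquad F=(1,A'(\theta),(g\circ A)'(\theta))\ \text{ on }\{y>0\}.
\]
The single interface at the origin is degenerate.
The bi--Lipschitz map
\[
(\theta,y,z)\mapsto\bigl(\theta,\ A(\theta)-y,\ z-g(A(\theta)+\max\{0,-y\})\bigr)
\]
conjugates a flow $\phi$ for $F$ to translation along $e_1$, so $\phi$ is Lipschitz.
For $t>0$ and $0\le c<A(t)$, the last coordinate of $\phi_t(0,-c,0)$ is $g(A(t))-g(c)$.
Thus $\phi_t$ is not even directionally differentiable at the origin.
\end{example}

\begin{example}[no weaker modulus suffices]
Let $\omega$ be nondecreasing, with $\omega(\delta)/\delta\to\infty$ as $\delta\downarrow0$.
Choose a $C^\infty$ function $w$ on $(-1,1)$, flat at $0$ and positive elsewhere, so small that $\delta\le z^2\omega(\delta)$ whenever $0<\delta\le w(z)$.
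In coordinates $(y,z)$, set $F=(z^2,0)$ on $\{0<y<w(z)\}$, and $F=(1,0)$ on $\{y<0\}$ and on $\{y>w(z)\}$.
This field is nondegenerate at the origin.
Define
\[
G(y,z)=y+(z^{-2}-1)\min\{\max\{y,0\},w(z)\},\qquad G(y,0)=y .
\]
By flatness of $w$, the function $G$ is Lipschitz in $z$.
For $\delta>0$ and $z\neq0$,
\[
\delta\le G(y+\delta,z)-G(y,z)\le\delta+z^{-2}\min\{\delta,w(z)\}\le\delta+\omega(\delta).
\]
So the homeomorphism $(y,z)\mapsto(G(y,z),z)$ has modulus of continuity $O(\omega)$ and a Lipschitz inverse.
It conjugates a flow for $F$ to a translation, and hence that flow has modulus $O(\omega)$.
The interfaces are not crossing, so by Theorem~\ref{thm:flow} the flow is not $PC^1$.
\end{example}

\begin{example}[both directions of time are needed]\label{ex:zeno}
Consider the classical spiral
\[
\dot x_1=-\sgn x_1+2\sgn x_2,\qquad \dot x_2=-2\sgn x_1-\sgn x_2 .
\]
All interfaces are crossing, and $\|x\|_1$ decreases at rate $2$.
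Each orbit reaches the origin after infinitely many turns, and we let it stay there.
The resulting semiflow is continuous and positively homogeneous, so by (H) it is not $PC^1$.

It is nevertheless Lipschitz.
Indeed, $\phi_t$ vanishes on $\{\|x\|_1\le2t\}$ and is locally piecewise--affine outside that set.
There, at almost every $x$, the group law and homogeneity give
\[
D\phi_t(x)F(x)=F(\phi_t(x)),\qquad D\phi_t(x)\,x=\phi_t(x)-tF(\phi_t(x))=O(\|x\|_1).
\]
Since $|\det(x,F(x))|\ge\|x\|_1$, the derivative $D\phi_t$ is bounded independently of $t$.
\end{example}

\section{Computation}\label{sec:comp}

In this section we decide from finite data whether a piecewise--differentiable flow exists.
Section~\ref{sec:modes} gives a construction that allows sliding.
We use it for a first--order test in Section~\ref{sec:test} and for a sign test in Section~\ref{sec:sign}.
Throughout, $h\in C^r(U,\R^n)$ satisfies $h(\rho)=0$, and each $Dh_j$ is nowhere zero.
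For $\tau\in\{-1,0,+1\}^n$ we write $S_\tau=\{x\in U:\sgn h(x)=\tau\}$.

\subsection{Mode Systems}\label{sec:modes}

\begin{definition}
A \emph{mode system} is a set $\A\subset\{-1,0,+1\}^n$ of \emph{modes}, together with $C^r$ fields $F_\sigma$ on $U$ for $\sigma\in\A$.
Writing $v_\sigma=Dh(\rho)F_\sigma(\rho)\in\R^n$, we require
\[
Dh_jF_\sigma\equiv0\ \text{ if }\sigma_j=0,\qquad (v_\sigma)_j\ne0\ \text{ if }\sigma_j\ne0 .
\]
A \emph{solution} is a Lipschitz curve $\xi$ such that, for almost every $t$, we have $\xi(t)\in S_\sigma$ and $\dot\xi(t)=F_\sigma(\xi(t))$ for some $\sigma\in\A$.
The system is \emph{well posed} if it has a $PC^r$ local semiflow whose orbits are exactly the solutions near $\rho$.
\end{definition}

Modes with a zero entry are sliding modes.
A solution is \emph{finite} if it consists of finitely many arcs, each with interior in one $S_\sigma$; we always take consecutive arcs to have different modes.
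A mode $\sigma$ is an \emph{exit} of $\tau\in\{-1,0,+1\}^n$ if
\[
\sigma_j=\tau_j\ \text{ whenever }\tau_j\ne0,\qquad \sigma_j=\sgn(v_\sigma)_j\ \text{ whenever }\tau_j=0 .
\]
In particular every mode is an exit of itself.
We shrink $U$ so that the $F_\sigma$ are bounded and each $Dh_jF_\sigma$ has constant sign.
Then the arc of $F_\sigma$ issuing from a point of $S_\tau$ enters $S_\sigma$ at once if and only if $\sigma$ is an exit of $\tau$.

Suppose each $\tau$ has exactly one exit.
Draw an edge from a mode $\sigma$ to the exit of $\tau$ whenever $\tau$ is obtained from $\sigma$ by setting to zero a nonempty set of entries $j$ with $\sigma_j(v_\sigma)_j<0$.
This is the \emph{transition graph}.
It has no loops, since $\sigma$ is not an exit of such a $\tau$.
A finite solution changes mode only on leaving $S_\sigma$, and so its modes follow a directed walk in this graph.

\begin{lemma}[construction]\label{lem:construct}
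Suppose each $\tau$ has exactly one exit and finite solutions in $U$ have at most $N$ arcs.
Then the mode system is well posed.
\end{lemma}

\begin{proof}
From $x\in S_\tau$, follow the exit $\sigma$ of $\tau$ until the curve leaves $S_\sigma$, and repeat.
At most $N$ arcs occur and speeds are bounded.
So for $x$ near $\rho$ this defines a finite solution $\phi(\cdot,x)$ on a fixed interval $[0,T)$.
It is the only finite solution from $x$, because exits are unique, and the semigroup law follows.

To prove continuity, let $x_k\to x$.
Along a subsequence of any given subsequence, the list of modes is constant and the switching times converge.
The solutions then converge uniformly to a concatenation of arcs of the $F_\sigma$.
On such an arc, $h_j=0$ if $\sigma_j=0$.
If $\sigma_j\ne0$, then $\sigma_jh_j$ is nonnegative and strictly monotone, hence positive in the interior of the arc.
So after deleting arcs of zero length the limit is a finite solution from $x$, and it equals $\phi(\cdot,x)$.

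Each arc but the last ends where $h_j=0$ for some $j$ with $\sigma_j\ne0$.
By Lemma~\ref{lem:select}, $\phi$ is $PC^r$, and in particular Lipschitz.
At a point of $S_\sigma$ with $\sigma\in\A$, the orbit of $\phi$ starts along $F_\sigma$.
Hence Lemma~\ref{lem:unique} shows that every solution is an orbit.
\end{proof}

\subsection{First--Order Test}\label{sec:test}

Let $F=F_b$ on $D_b=S_b$ for $b\in B_n$, where the $F_b$ are $C^r$ on $U$; if $D_b$ is empty, $F_b$ may be chosen freely.
Put $v_b=Dh(\rho)F_b(\rho)$ and $\vv=(v_b)_{b\in B_n}$.
Solutions are understood with $\A=B_n$, so they spend zero time on the surfaces.

A \emph{face} $Q$ of $B_n$ is obtained by fixing the coordinates outside some set $J\subset\{1,\dots,n\}$.
A vertex $b\in Q$ is a \emph{sink} of $Q$ if $b_j(v_b)_j>0$ for all $j\in J$, and a \emph{source} if $b_j(v_b)_j<0$ for all $j\in J$.
An \emph{$\eps$--polygon in $Q$} is a continuous curve $y$ in $\R^J$, with times $t_0<t_1<\cdots$ and vertices $b^1,b^2,\ldots\in Q$ with $b^k\ne b^{k+1}$, such that on each \emph{piece} $(t_{k-1},t_k)$ the curve is $C^1$ and
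\[
b^k_j\,y_j>0,\qquad |\dot y_j-(v_{b^k})_j|\le\eps\qquad\text{for all }j\in J.
\]
A \emph{polygon} is a $0$--polygon.

\begin{definition}
The family $\vv$ is \emph{transient} if no $v_b$ has a zero entry, every face has exactly one sink, and no face carries a polygon with infinitely many pieces.
\end{definition}

\begin{lemma}[uniform bound]\label{lem:poly}
If $\vv$ is transient, there are $\eps>0$ and $N$ such that every $\eps$--polygon in every face has at most $N$ pieces.
\end{lemma}

\begin{proof}
Let $c=\frac12\min_{b,j}|(v_b)_j|$.
We consider only $\eps\le c$, and let $M$ bound the speed of all such $\eps$--polygons.
We use induction on $|J|$, the case $J=\emptyset$ being trivial.
Suppose that $\eps'$ and $N'$ work for all proper faces of $Q$, and let $y$ be an $\eps$--polygon in $Q$ with $\eps\le\eps'$.

In any block of $N'+1$ consecutive pieces, every coordinate of $y$ changes sign.
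Otherwise, deleting that coordinate would give an $\eps$--polygon with $N'+1$ pieces in a proper face.
So the block lasts at least $\|y(t)\|_\infty/M$, for any time $t$ in it.

On a piece that is neither first nor last, some coordinate vanishes at each endpoint.
All coordinates are monotone with speed at least $c$, so
\[
0<c\,(t_k-t_{k-1})\le\min\{\|y(t_{k-1})\|_\infty,\ \|y(t_k)\|_\infty\}.
\]
Hence these two norms are nonzero and differ by a factor of at most $1+M/c$.

Now suppose there are $\eps_i$--polygons in $Q$ with $\eps_i\to0$ and with the number of pieces tending to infinity.
Translate time, and scale time and space together, so that $t_1=0$ and $\|y(t_1)\|_\infty=1$.
Along a diagonal subsequence, for each fixed $k\ge1$, the vertex $b^k$ is eventually constant, $t_k$ converges, and $y(t_k)$ converges to a nonzero limit.
Every block of $N'+1$ pieces then has positive limiting duration, so infinitely many pieces survive in the limit.

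On a surviving piece the limit curve has constant velocity, with nonzero entries, and lies in a closed orthant.
So it lies in the open orthant.
At the junction of two surviving pieces some coordinate vanishes, and being monotone on each piece it shows that the two vertices differ.
The limit is thus a polygon with infinitely many pieces, a contradiction.
\end{proof}

\begin{theorem}[first--order test]\label{thm:test}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\vv$ is transient, then $F$ has a $PC^r$ local flow at $\rho$, and its orbits are exactly the solutions near $\rho$.
\item Suppose $Dh(\rho)$ has rank $n$ and $F$ is nondegenerate at $\rho$. If $F$ has a Lipschitz local flow at $\rho$, then $\vv$ is transient.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The exits of $\tau$ are the sinks of the face obtained by fixing the nonzero entries of $\tau$, so they are unique.
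Take $\eps$ and $N$ from Lemma~\ref{lem:poly}.
After shrinking $U$, the image under $h$ of any finite solution is an $\eps$--polygon.
Lemma~\ref{lem:construct} therefore gives a $PC^r$ semiflow.

If every face of a cube has exactly one sink, then every face has exactly one source~\cite{SzW}.
Reversing a solution does not change its number of arcs, so Lemma~\ref{lem:construct} also applies to $-F$.
The two semiflows join along $t=0$ to form a $PC^r$ map.
Through each point there is exactly one solution in each direction of time, which gives the group law.

(b) Since $h$ is a submersion at $\rho$, every edge of $B_n$ is an interface at $\rho$.
By Lemma~\ref{lem:cross}, no $v_b$ has a zero entry.
Let $Q$ be a face with $J\ne\emptyset$ and with fixed coordinates $\beta_j$, $j\notin J$.
Choose $x_k\to\rho$ with $h_j(x_k)=0$ for $j\in J$ and $h_j(x_k)=\beta_j/k$ for $j\notin J$, and let $s_k=k^{-2}$.
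Lemma~\ref{lem:tangent} gives a Lipschitz flow $\psi$ whose chambers $C_b$ are indexed by $b\in Q$, with velocity $F_b(\rho)$ in $C_b$.

A vertex $b$ is a sink of $Q$ exactly when $F_b(\rho)\in\overline{C_b}$, and then $F_b(\rho)\in C_b$.
Part (iii) of Lemma~\ref{lem:tangent} provides a sink.
For any sink $b$, the ray $tF_b(\rho)$ is the orbit of $0$ by Lemma~\ref{lem:unique}, so the sink is unique.

Finally, a polygon in $Q$ lifts under the surjection $(\ell_j)_{j\in J}$ to a broken line with velocities $F_b(\rho)$.
By Lemma~\ref{lem:unique}, the lift is an orbit of $\psi$.
Theorem~\ref{thm:flow} applies to $\psi$ at the origin, and it bounds the number of times a short orbit near the origin meets the hyperplanes.
Any finite part of the lift can be scaled down to be such an orbit.
So the polygon has boundedly many pieces.
\end{proof}

\begin{remark}
For an event--selected field we may take all entries of all $v_b$ to be positive.
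Such a family is transient, since each coordinate changes sign at most once.
So part (a), which places no condition on the rank of $Dh(\rho)$, contains the local flow theorem of~\cite{BSKR}.
In general, transience has a finite certificate.
By Lemma~\ref{lem:poly} it suffices to exclude polygons with some finite number of pieces, and for each list of vertices this is a linear feasibility problem.
\end{remark}

Under perturbation, the nondegeneracy hypothesis disappears.

\begin{corollary}[vector field perturbation]
Suppose $Dh(\rho)$ has rank $n$.
Then $\vv$ is transient if and only if every sufficiently small $C^r$ perturbation of the fields $F_b$ has a $PC^r$ local flow at $\rho$.
\end{corollary}

\begin{proof}
If $\vv$ is transient, a nearby family has the same signs, and its polygons are $\eps$--polygons for $\vv$.
It is transient by Lemma~\ref{lem:poly}, so Theorem~\ref{thm:test}(a) applies.

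Conversely, suppose all small perturbations have $PC^r$ flows.
If an interface $(b,b',j)$ were degenerate, adding a small nonzero constant to $F_{b'}$ would make it neither degenerate nor crossing, contrary to Lemma~\ref{lem:cross}.
So $F$ is nondegenerate and Theorem~\ref{thm:test}(b) applies.
\end{proof}

\subsection{Sign Test, with Sliding}\label{sec:sign}

The \emph{sign pattern} of a mode system consists of $\A$ and the vectors $\sgn v_\sigma$.
It determines the exits and the transition graph.
Call it \emph{admissible} if every $\tau$ has exactly one exit and the transition graph has no directed cycle.

\begin{theorem}[sign test]\label{thm:sign}
Every mode system with an admissible sign pattern is well posed.
Every other sign pattern belongs to a mode system on $\R^n$, with $h$ the identity and constant fields $F_\sigma$, that is not well posed even for $r=1$.
\end{theorem}

\begin{proof}
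If the pattern is admissible, a finite solution has at most $|\A|$ arcs, and Lemma~\ref{lem:construct} applies.

Now consider a well posed system with $h$ the identity and constant fields.
Rescaled solutions are solutions, so by uniqueness the semiflow is positively homogeneous.
By (H), its orbits have boundedly many linear pieces.
Each coordinate changes sign at most once along a linear piece, so the orbits are finite solutions with boundedly many arcs.
After rescaling, the same bound holds for all finite solutions.
The first arc of an orbit from $S_\tau$ provides an exit of $\tau$, and two exits would violate uniqueness.
It therefore suffices to show that, if exits are unique and the transition graph has a cycle, then suitable speeds give finite solutions with arbitrarily many arcs.

Let $\sigma^1\to\dots\to\sigma^m\to\sigma^1$ be a cycle of distinct modes, indexed modulo $m$.
Let $\tau^k$ be a sign vector that produces the edge $\sigma^k\to\sigma^{k+1}$.
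We choose the speeds one coordinate at a time, so that a solution spends unit time in each mode and passes through $S_{\tau^k}$ between $\sigma^k$ and $\sigma^{k+1}$.

If $\tau^k_j\ne0$ for all $k$, then coordinate $j$ has one fixed sign throughout the cycle.
Give it any speeds with the prescribed signs, and start it far from zero.
Otherwise, let $k<l$ be consecutive indices with $\tau^k_j=\tau^l_j=0$.
If $l=k+1$, then $\sigma^l_j=0$, since a nonzero coordinate cannot move both away from zero and toward it in the same mode; so there is nothing to choose.
If $l>k+1$, then $\sigma^{k+1}_j=\dots=\sigma^l_j\ne0$, and the coordinate moves away from zero in mode $\sigma^{k+1}$ and toward zero in mode $\sigma^l$.
Give it speed $1$ in mode $\sigma^{k+1}$ and speed $1/(2m)$ in the intermediate modes.
In mode $\sigma^l$, give it the speed that returns it to zero in unit time.

The coordinates that vanish somewhere are now periodic.
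By starting the others far enough from zero, we obtain solutions that traverse the cycle as often as we wish.
\end{proof}

Without sliding, the condition is a familiar one.
Let $\A=B_n$, and direct the edge at $b$ in direction $j$ away from $b$ when $b_j(v_b)_j<0$.
If every face has exactly one sink, this is a well--defined orientation of the cube, called a \emph{unique sink orientation}.

\begin{corollary}[crossing patterns]\label{cor:auso}
A sign pattern with $\A=B_n$ guarantees a $PC^r$ local flow, whose orbits are exactly the solutions, if and only if it defines an acyclic unique sink orientation.
\end{corollary}

\begin{proof}
Uniqueness of exits means uniqueness of sinks.
The directed edges of the cube are then edges of the transition graph.
If they form no cycle, then every edge of the transition graph is a directed path in the cube, because a walk inside a face must end at its sink.
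So the two notions of acyclicity agree.
In the acyclic case the vertices of a polygon cannot repeat, so $\vv$ is transient and Theorem~\ref{thm:test}(a) applies.
The converse follows from Theorem~\ref{thm:sign}.
\end{proof}

Event--selected fields account for $2^n$ of these patterns, one for each choice of orientations of the surfaces.
There are at least $2^{2^n-1}$ in all, since $\sgn(v_b)_j$ may be any function of $b_1,\dots,b_{j-1}$.
Indeed, the sink of a face is then determined one coordinate at a time, and the smallest direction used by a cycle could not be traversed both ways.
The planar example in Section~\ref{sec:intro} is of this kind.

\section{Applications}\label{sec:app}

We illustrate the two tests on systems that are not event--selected.

\subsection{A Cyclic Relay Network}

Let $n=3$ and $P(y_1,y_2,y_3)=(y_3,y_1,y_2)$.
For $\kappa>0$, define $\vv$ by $v_{Pb}=Pv_b$ and
\[
v_{---}=v_{+++}=(1,1,1),\qquad v_{+--}=(\kappa,1,-1),\qquad v_{++-}=(-3,1,1).
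\]
The signs give the well--known cyclic unique sink orientation of the $3$--cube~\cite{StW}.
The vertex $---$ is the source, the vertex $+++$ is the sink, and the other six vertices form a directed hexagon.
No proper face contains a cycle.

\begin{proposition}
This family is transient if and only if $\kappa>4-2\sqrt3$.
\end{proposition}

\begin{proof}
A polygon with infinitely many pieces must eventually follow the hexagon.
Suppose it enters the orthant $+--$ at $(\alpha,-\beta,0)$, with $\alpha,\beta>0$.
It reaches $(\alpha+\kappa\beta,0,-\beta)$ and enters $++-$.
It stays on the hexagon exactly when it next reaches $P(\alpha',-\beta',0)$ with $\beta'>0$, where
\[
\begin{pmatrix}\alpha'\\ \beta'\end{pmatrix}=\frac13\begin{pmatrix}1&\kappa\\-1&3-\kappa\end{pmatrix}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}.
\]
By symmetry, an infinite polygon exists if and only if some forward orbit of this matrix stays in the open positive quadrant.
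The matrix has trace $(4-\kappa)/3$ and determinant $1/3$.

If $\kappa\le4-2\sqrt3$, it has a real eigenvalue $\lambda\ge1/\sqrt3$, with positive eigenvector $(\kappa,3\lambda-1)$.
If $4-2\sqrt3<\kappa<3$, it is conjugate to a positive multiple of a nontrivial rotation, so every orbit leaves the quadrant.
If $\kappa\ge3$, then $\beta'<0$ at the first step.
\end{proof}

So for $\kappa>4-2\sqrt3$, every nonlinear field with these first--order data has a $PC^r$ flow.
Such a field has no event function at all, because $v_{++-}+v_{-++}+v_{+-+}+v_{+++}=0$.
As $\kappa\downarrow4-2\sqrt3$, the orbit of the limiting eigenvector stays in the quadrant for more and more steps.
Thus the bound $N$ in Theorem~\ref{thm:flow} cannot depend on $n$ and $d$ alone, whereas an event--selected orbit makes at most $n$ crossings.

\subsection{Dry Friction at Several Contacts}

Write $\Sgn(y)$ for the set of $u\in[-1,1]^n$ with $u_j=\sgn y_j$ whenever $y_j\ne0$.
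Consider the inclusion
\begin{equation}\label{eq:friction}
\dot x\in f(x)-G(x)\Sgn(h(x)),
\end{equation}
where $f$ and $G$ are $C^r$, $h$ is $C^{r+1}$, and $h(\rho)=0$.
Assume that $M=Dh(\rho)G(\rho)$ is symmetric and positive definite.
This holds for a mechanical system
$m(q)\ddot q\in g(q,\dot q)-A(q)^\top\Sgn(A(q)\dot q)$
with $n$ independent one--dimensional frictional contacts under prescribed normal loads, where $M=Am^{-1}A^\top$.

\begin{proposition}
If $w=Dh(\rho)f(\rho)$ avoids finitely many affine hyperplanes determined by $M$, then the solutions of~\eqref{eq:friction} near $\rho$ are unique in forward time and form a $PC^r$ semiflow.
\end{proposition}

\begin{proof}
For $\sigma\in\{-1,0,+1\}^n$, define $u_\sigma(x)$ near $\rho$ by the linear equations
\[
(u_\sigma)_j=\sigma_j\ \text{ if }\sigma_j\ne0,\qquad Dh_j\,(f-Gu_\sigma)=0\ \text{ if }\sigma_j=0 .
\]
They have a unique $C^r$ solution, since the principal minors of $M$ are positive.
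Put $F_\sigma=f-Gu_\sigma$, so that $v_\sigma=w-Mu_\sigma(\rho)$.
If $\sigma_j\ne0$, then $(v_\sigma)_j$ is an affine function of $w$ in which $w_j$ has coefficient $1$.
We exclude the hyperplanes on which these functions vanish.
It follows that $|u_\sigma(\rho)_j|\ne1$ when $\sigma_j=0$, for otherwise replacing $\sigma_j$ by $u_\sigma(\rho)_j$ would put $w$ on an excluded hyperplane.

Let $\A=\{\sigma:u_\sigma(\rho)\in[-1,1]^n\}$.
Near $\rho$ we have $u_\sigma(x)\in[-1,1]^n$ exactly when $\sigma\in\A$.
The derivative of a Lipschitz function vanishes almost everywhere on its zero set.
Applying this to each $h_j$ along a curve shows that the solutions of~\eqref{eq:friction} are those of this mode system.

Let $E(u)=\frac12u^\top Mu-w^\top u$, so that $-\nabla E(u)=w-Mu$.
A point $u\in\Sgn(\tau)$ minimizes $E$ on $\Sgn(\tau)$ if and only if, for each $j$ with $\tau_j=0$,
\[
(w-Mu)_j=0\ \text{ when }|u_j|<1,\qquad u_j(w-Mu)_j\ge0\ \text{ when }|u_j|=1 .
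\]
So the minimizers are the points $u_\sigma(\rho)$ with $\sigma$ an exit of $\tau$.
A mode $\sigma$ can be read off from the entries of $u_\sigma(\rho)$ that equal $\pm1$.
Since $E$ is strictly convex, each $\tau$ has exactly one exit.

If $\tau$ produces an edge $\sigma\to\sigma'$, then $u_\sigma(\rho)$ lies in $\Sgn(\tau)$ and differs from the minimizer $u_{\sigma'}(\rho)$.
So $E(u_\sigma(\rho))$ decreases strictly along edges.
The pattern is admissible, and Theorem~\ref{thm:sign} applies.
\end{proof}

Selecting the next mode by a complementarity problem is a standard device~\cite{Stewart}, and for constant data~\eqref{eq:friction} reduces to a subgradient system of the kind studied in~\cite{STG}.
The proposition shows that, for generic forces, the nonlinear semiflow is piecewise--differentiable however many contacts stick or reverse at the same instant.

\section{Discussion}\label{sec:disc}

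For a flow through a nondegenerate discontinuity, piecewise--differentiability is equivalent to Lipschitz continuity.
A Lipschitz estimate, however it is obtained, therefore yields transversality, a bound on the number of crossings, a piecewise--linear first--order approximation and a flowbox.
When the normals are independent, whether such an estimate holds depends only on the normal velocities at one point.

We have not settled three questions.
First, with sliding our result is exact for sign patterns but not for individual systems.
Example~\ref{ex:zeno} shows that a characterization of $PC^r$ semiflows must involve more than a Lipschitz estimate.
Second, transience has a finite certificate, but we do not know whether its failure can always be detected by an algorithm.
Third, we do not classify degenerate interfaces.
Example~\ref{ex:deg} uses flat functions, and it leaves open whether Lipschitz flows of piecewise--analytic fields are always directionally differentiable.

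\begin{thebibliography}{99}

\bibitem{AG} M.~A. Aizerman and F.~R. Gantmacher. Determination of stability by linear approximation of a periodic solution of a system of differential equations with discontinuous right--hand sides. \emph{Quart. J. Mech. Appl. Math.} 11 (1958), 385--398.

\bibitem{Bressan} A.~Bressan. \emph{Hyperbolic Systems of Conservation Laws: The One--Dimensional Cauchy Problem}. Oxford University Press, 2000.

\bibitem{BSKR} S.~A. Burden, S.~S. Sastry, D.~E. Koditschek and S.~Revzen. Event--selected vector field discontinuities yield piecewise--differentiable flows. \emph{SIAM J. Appl. Dyn. Syst.} 15 (2016), 1227--1267. arXiv:1407.1775.

\bibitem{BSS} C.~Buzzi, P.~Santana and L.~V.~M.~F. Silva. Homoclinic theorems for piecewise smooth vector fields. arXiv:2607.09618, 2026.

\bibitem{CRB} G.~Council, S.~Revzen and S.~A. Burden. Representing and computing the B--derivative of the piecewise--differentiable flow of a class of nonsmooth vector fields. \emph{J. Comput. Nonlinear Dynam.} (2022). arXiv:2102.10702.

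\bibitem{Filippov} A.~F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem{GP} L.~Glass and J.~S. Pasternack. Stable oscillations in mathematical models of biological control systems. \emph{J. Math. Biol.} 6 (1978), 207--223.

\bibitem{Ivanov} A.~P. Ivanov. The stability of periodic solutions of discontinuous systems that intersect several surfaces of discontinuity. \emph{J. Appl. Math. Mech.} 62 (1998), 677--685.

\bibitem{Scholtes} S.~Scholtes. \emph{Introduction to Piecewise Differentiable Equations}. Springer, 2012.

\bibitem{STG} A.~Sharifnassab, J.~N. Tsitsiklis and S.~J. Golestani. Nonexpansive piecewise constant hybrid systems are conservative. arXiv:1905.12361, 2019.

\bibitem{Stewart} D.~Stewart. A high accuracy method for solving ODEs with discontinuous right--hand side. \emph{Numer. Math.} 58 (1990), 299--328.

\bibitem{StW} A.~Stickney and L.~Watson. Digraph models of Bard--type algorithms for the linear complementarity problem. \emph{Math. Oper. Res.} 3 (1978), 322--333.

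\bibitem{SzW} T.~Szab\'o and E.~Welzl. Unique sink orientations of cubes. \emph{Proc. 42nd IEEE Symposium on Foundations of Computer Science} (2001), 547--555.

\bibitem{ZJLS} J.~Zhang, K.~H. Johansson, J.~Lygeros and S.~Sastry. Zeno hybrid systems. \emph{Internat. J. Robust Nonlinear Control} 11 (2001), 435--451.

\end{thebibliography}

\end{document}
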